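\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\ge}{\geqslant}
\def\Z{\mathbb Z}
\def\sK{\mathcal K}
\def\racg{\mathit{RC}}
\newcommand{\mb}[1]{{\boldsymbol{#1}}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Commutator subgroups of right-angled Coxeter groups]{A short
proof of the Panov--Veryovkin theorem on commutator subgroups of
right-angled Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof of the theorem of Panov and
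Veryovkin that the commutator subgroup of a right-angled Coxeter
group is minimally generated by an explicit set of nested
commutators. Generation is proved by an induction on cosets, and
minimality by letting the group act on the integers by reflections.
The argument extends to arbitrary graph products.
\end{abstract}

\maketitle

\section{Introduction}
A simplicial complex $\sK$ on $m$ vertices determines a
\emph{right-angled Coxeter group} $\racg_\sK$. It is generated by $m$
involutions, two of which commute when the corresponding vertices
span an edge. Its commutator subgroup $\racg'_\sK$ is of interest in
toric topology as the fundamental group of the \emph{real
moment-angle complex}~$\mathcal R_\sK$.

Panov and Veryovkin~\cite[Theorem~4.5]{pa-ve16} found a generating
set of least possible size for~$\racg'_\sK$. It consists of nested
commutators indexed by connected components of full subcomplexes
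of~$\sK$, in analogy with a result of~\cite{g-p-t-w16} on graded Lie
algebras. Their proof is a rewriting process based on the Hall and
Hall--Witt identities. Commutators are brought to nested form, cleared
of repeated entries and sorted, and two further inductions along paths
in $\sK$ remove the redundant ones. Minimality is deduced from the
isomorphism $\racg'_\sK\cong\pi_1(\mathcal R_\sK)$ and the calculation
of the homology of~$\mathcal R_\sK$, see~\cite[\S4.5]{bu-pa15}. The
same plan is followed in~\cite{pa-ve19} for right-angled Artin groups
and, in outline, for graph products.

A second approach is due to Li Cai (unpublished, see~\cite[\S4.1]{vyle})
and Vylegzhanin~\cite{vyle}. It uses a different set of generators,
for which the removal of redundant elements is much easier.
In~\cite{vyle} generation is established, together with a
presentation, by applying van Kampen's theorem to a classifying space,
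and the lower bound again comes from the homology of a polyhedral
product. This gives the number of generators, but does not by itself
show that the nested commutators generate.

In Theorem~\ref{main} we obtain the full statement of Panov and
Veryovkin, with the original commutators, directly from the
presentation of~$\racg_\sK$. There are two observations. First, modulo
the commutator subgroups on fewer letters, a nested commutator says
just that two orderings of its letters lie in the same coset. Hence
the entries of a commutator never have to be permuted, and repeated
entries never arise. Second, each of the commutators is detected by an
action of $\racg_\sK$ on $\Z$ by reflections, and the resulting matrix
of translations is triangular. This replaces all of the topology. The
proof quotes no other results, and the only commutator identity it
uses is the definition.

In Theorem~\ref{graphpr} we apply the same argument to graph products,
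which gives a complete proof of~\cite[Theorem~5.2\,(b)]{pa-ve19}. The
freeness criterion~\cite[Theorem~4.3]{pa-ve16} is a separate result,
whose group-theoretic form was obtained earlier by Holt and
Rees~\cite{ho-re12}. It is neither used nor reproved here.

\section{Preliminaries}
Throughout, $\sK$ is a simplicial complex on $[m]=\{1,\ldots,m\}$
containing all one-element subsets. It need not be flag. For
$J\subset[m]$, the \emph{full subcomplex} $\sK_J$ consists of the
simplices of $\sK$ contained in~$J$. We write $(g,h)=g^{-1}h^{-1}gh$,
and denote the commutator subgroup of a group $G$ by~$G'$. The
right-angled Coxeter group of $\sK$ is
\[
  \racg_\sK=\bigl\langle g_1,\ldots,g_m\bigm|
  g_k^2=1\text{ for }k\in[m],\;\;
  g_kg_l=g_lg_k\text{ for }\{k,l\}\in\sK\bigr\rangle.
\]

\begin{construction}[nested commutators]
Let $J\subset[m]$ be nonempty and let $j=\max J$. Take the smallest
vertex in each connected component of $\sK_J$ which does not
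contain~$j$, and denote the set of these vertices by $\Theta(J)$, as
in~\cite{vyle}. For $i\in\Theta(J)$, write
$J\setminus\{i,j\}=\{k_1<\cdots<k_r\}$ with $r\ge0$, and put
\begin{equation}\label{cij}
  c_{i,J}=(g_{k_1},(g_{k_2},\cdots(g_{k_r},(g_j,g_i))\cdots)).
\end{equation}
These are exactly the commutators listed
in~\cite[Theorem~4.5]{pa-ve16}. Since $\sK_J$ has $|\Theta(J)|+1$
components, the number of pairs $i,J$ with $i\in\Theta(J)$ is
\[
  N=\sum_{J\subset[m]}\rank\widetilde H_0(\sK_J).
\]
\end{construction}

We shall need to know what happens when the brackets in a nested
commutator are opened. A \emph{subword} of a word is obtained by
deleting any set of its letters, so a word of length $r$ has $2^r$
subwords.

\begin{lemma}\label{expand}
Let $h_1,\ldots,h_r,x$ be elements of a group. Then the commutator
$(h_1^{-1},(h_2^{-1},\cdots(h_r^{-1},x)\cdots))$ is a product, in some
order, of factors $bx^{\pm1}b^{-1}$, with exactly one factor for each
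subword $b$ of $h_1\cdots h_r$.
\end{lemma}

\begin{proof}
For $r=0$ the expression is~$x$. For $r\ge1$ it is
$(h_1^{-1},y)=h_1y^{-1}h_1^{-1}\cdot y$, where
$y=(h_2^{-1},\cdots(h_r^{-1},x)\cdots)$. By induction, $y$ supplies
the factors for the subwords without the letter~$h_1$, and then
$h_1y^{-1}h_1^{-1}$ supplies those for the subwords with it.
\end{proof}

\section{Generators of the commutator subgroup}

\begin{theorem}[{Panov--Veryovkin~\cite[Theorem~4.5]{pa-ve16}}]\label{main}
Let $\sK$ be a simplicial complex on~$[m]$.
\begin{itemize}
\item[(a)] The $N$ commutators $c_{i,J}$, where
$\varnothing\ne J\subset[m]$ and $i\in\Theta(J)$,
generate~$\racg'_\sK$.
\item[(b)] The group $\racg'_\sK/\racg''_\sK$ is free abelian, with
their images as a basis. In particular, $\racg'_\sK$ cannot be
generated by fewer than $N$ elements.
\end{itemize}
\end{theorem}

\begin{proof}
Write $W=\racg_\sK$, and let $W_J$ be the subgroup generated by the
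$g_k$ with $k\in J$.

\smallskip

(a) Let $S\subset W'$ be the subgroup generated by all the
commutators~\eqref{cij}. We prove that $W'_J\subset S$ by induction
on~$|J|$; the case $J=[m]$ is the required statement. The case
$J=\varnothing$ is trivial, so let $J\ne\varnothing$ and assume that
$W'_I\subset S$ for all $I\subsetneq J$. We work with right cosets
of~$S$, and do not assume that $S$ is normal.

By an \emph{arrangement} of a set $I$ we mean a product of the
generators $g_k$, $k\in I$, each taken once, in any order. If $u$ and
$v$ are arrangements of $I\subsetneq J$, then
$uv^{-1}\in W'_I\subset S$. So all arrangements of $I$ lie in one
coset, which we denote by~$S_I$. In particular, $S_\varnothing=S$.

We claim that all arrangements of $J$ also lie in one coset. Those
ending in $g_i$ lie in $X_i=S_{J\setminus\{i\}}\,g_i$, so we must show
that $X_i$ does not depend on $i\in J$. Let $i,j\in J$ be distinct,
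and let $a$ be any arrangement of $J\setminus\{i,j\}$. Then
$X_i=Sag_jg_i$ and $X_j=Sag_ig_j$, and therefore
\begin{equation}\label{crit}
  X_i=X_j\quad\Longleftrightarrow\quad a\,(g_j,g_i)\,a^{-1}\in S.
\end{equation}
If $\{i,j\}\in\sK$, this holds because $(g_j,g_i)=1$. Hence $X_i$
depends only on the component of $\sK_J$ containing~$i$, and it
remains to consider $i\in\Theta(J)$ and $j=\max J$. Take
$a=g_{k_1}\cdots g_{k_r}$, with the indices as in~\eqref{cij}. As
$g_k^{-1}=g_k$, Lemma~\ref{expand} writes $c_{i,J}$ as a product of
factors $b\,(g_j,g_i)^{\pm1}b^{-1}$, one for each subword $b$ of~$a$.
If $b$ omits a letter $g_k$ of~$a$, then its factor lies in
$W'_{J\setminus\{k\}}\subset S$. The product $c_{i,J}$ lies in $S$ as
well, hence so does the one remaining factor
$a\,(g_j,g_i)^{\pm1}a^{-1}$. By~\eqref{crit}, the claim is proved.

The coset $S_I$ is now defined for every $I\subset J$, including
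$I=J$. For $k\in J\setminus I$ we have $S_Ig_k=S_{I\cup\{k\}}$, and
hence also $S_{I\cup\{k\}}g_k=S_I$. Thus right multiplication by $g_k$
adds $k$ to the index set if it is absent, and removes it if it is
present. Any $w\in W'_J$ is represented by a word in the $g_k$,
$k\in J$, in which each letter occurs an even number of times.
Therefore $S_\varnothing w=S_\varnothing$, that is, $w\in S$. This
completes the induction.

\smallskip

(b) Fix $J$ and $i\in\Theta(J)$. Let $j=\max J$, and let $C$ be the
vertex set of the component of $\sK_J$ containing~$i$. Define a left
action of $W$ on $\Z$ by
\[
  g_k(t)=\begin{cases}
    1-t&\text{for }k\in C,\\
    -t&\text{for }k\in J\setminus C,\\
    t&\text{for }k\notin J.
  \end{cases}
\]
The defining relations of $W$ are satisfied, because no edge joins $C$
to $J\setminus C$. Every $y\in W'$ acts by a translation
$t\mapsto t+\phi_{i,J}(y)$, which gives a homomorphism
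$\phi_{i,J}\colon W'\to\Z$. For $p\in\Theta(I)$ we have
\begin{equation}\label{triang}
  \phi_{i,J}(c_{p,I})=\begin{cases}
    0&\text{if }I\not\subset J,\\
    0&\text{if }I=J,\ p\ne i,\\
    -2^{|J|-1}&\text{if }I=J,\ p=i.
  \end{cases}
\end{equation}
Indeed, in the first case one of the entries of $c_{p,I}$ acts
trivially. In the second case $p,j\in J\setminus C$, so the innermost
commutator $(g_j,g_p)$ acts trivially. In the third case
$(g_j,g_i)=(g_jg_i)^2$ is the translation by~$-2$. Each of the other
$|J|-2$ brackets doubles this number: if $g_k$ acts as a reflection
and $y$ as a translation, then $g_k^{-1}y^{-1}g_k$ acts as~$y$, so
$(g_k,y)$ acts as~$y^2$.

List the pairs $i,J$ in order of nondecreasing~$|J|$.
By~\eqref{triang}, the $N\times N$ matrix
$\bigl(\phi_{i,J}(c_{p,I})\bigr)$ is triangular with nonzero diagonal
entries. Each $\phi_{i,J}$ factors through $W'/W''$, so the images of
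the $N$ commutators in $W'/W''$ are linearly independent over~$\Z$.
By~(a), they form a basis. Thus $W'$ maps onto $\Z^N$, and needs at
least $N$ generators.
\end{proof}

\begin{remark}
The last paragraph in the proof of~(a) is the classical coset argument
behind Schreier's lemma, see~\cite[\S2.3]{m-k-s76}. Products of
distinct generators are used in~\cite{ho-re12}, and the generators of
Cai and Vylegzhanin are elements $uv^{-1}$ for particular arrangements
$u,v$ of~$J$. The induction on $|J|$ and the equality $X_i=X_j$ along
an edge are a coset form of the reduction in~\cite[\S4.2]{vyle}, which
is the closest earlier argument. Passing between a conjugate and a
commutator, as in one step of Lemma~\ref{expand}, also occurs
in~\cite[\S3]{pa-ve19}. The point added here is that,
by~\eqref{crit}, the commutator $c_{i,J}$ has the same effect on the
cosets as an extra edge $\{i,\max J\}$ in~$\sK_J$ would have. As
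for~(b), the relation between infinite dihedral quotients and first
Betti numbers of subgroups of index two is well known, see for
instance~\cite[Theorem~2.1]{lack}.
\end{remark}

The proof makes no use of the order on~$[m]$. For each $J$ we may
therefore take any vertex as $j$ and any one vertex $i$ from each of
the other components, and put the outer entries of each commutator in
any order.

\begin{example}
Let $\sK$ be three disjoint points. The commutators~\eqref{cij} are
\[
  (g_2,g_1),\quad(g_3,g_1),\quad(g_3,g_2),\quad
  (g_2,(g_3,g_1)),\quad(g_1,(g_3,g_2)).
\]
For $J=\{1,2,3\}$, the equalities $X_3=X_1$ and $X_3=X_2$ can be read
off from
\begin{align*}
  (g_2,(g_3,g_1))&=(g_2g_1g_3)(g_2g_3g_1)^{-1}\cdot(g_3,g_1),\\
  (g_1,(g_3,g_2))&=(g_1g_2g_3)(g_1g_3g_2)^{-1}\cdot(g_3,g_2).
\end{align*}
The matrix in the proof of~(b), with one column for each commutator,
is
\[
  \begin{pmatrix}
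    -2&0&0&0&0\\
    0&-2&0&0&0\\
    0&0&-2&0&0\\
    -2&-2&0&-4&0\\
    2&0&-2&0&-4
  \end{pmatrix}.
\]
\end{example}

\section{Graph products}
Nothing in this section is needed for Theorem~\ref{main}. We show that
the method does not depend on the generators being involutions.

Let $\mb G=(G_1,\ldots,G_m)$ be a sequence of groups. The \emph{graph
product} $\mb G^\sK$ is the quotient of their free product in which
$G_k$ commutes with $G_l$ for every edge $\{k,l\}\in\sK$. Let
$P=\prod_{k=1}^mG_k$, and let $\pi\colon\mb G^\sK\to P$ be the
canonical projection. For $\mb g=(g_1,\ldots,g_m)\in P$, put
$\supp\mb g=\{k\colon g_k\ne1\}$. When $\supp\mb g=J\ne\varnothing$
and $i\in\Theta(J)$, the right hand side of~\eqref{cij}, formed from
the coordinates of~$\mb g$, defines an element
$c_{i,\mb g}\in\Ker\pi$.

\begin{theorem}[{compare~\cite[Theorem~5.2\,(b)]{pa-ve19}}]\label{graphpr}
Let $\mb G^\sK$ be a graph product.
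\begin{itemize}
\item[(a)] The commutators $c_{i,\mb g}$ generate $\Ker\pi$.
\item[(b)] The abelianisation of $\Ker\pi$ is free abelian, with their
images as a basis. In particular, this generating set is minimal.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $S$ be the subgroup generated by all the~$c_{i,\mb g}$, and
put $L_J=\Ker\pi\cap\langle G_k\colon k\in J\rangle$. We prove that
$L_J\subset S$ by induction on~$|J|$. As $L_\varnothing$ is trivial,
let $J\ne\varnothing$ and assume that $L_I\subset S$ for all
$I\subsetneq J$. An \emph{arrangement} of
$\mb h=(h_1,\ldots,h_m)\in P$ is a product in $\mb G^\sK$ of its
nontrivial coordinates, in any order. If $\supp\mb h\subsetneq J$,
then all arrangements of $\mb h$ lie in one right coset $S_{\mb h}$
of~$S$, by the inductive assumption.

Let $\supp\mb h=J$. By the previous sentence, for each $i\in J$ the
arrangements of $\mb h$ ending in $h_i$ lie in one coset~$X_i$. If
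$i,j\in J$ are distinct and $a$ is a product of the $h_k$,
$k\in J\setminus\{i,j\}$, in any order, then $X_i=X_j$ if and only if
$S$ contains
\[
  (ah_jh_i)(ah_ih_j)^{-1}=a\,(h_j^{-1},h_i^{-1})\,a^{-1}.
\]
This element is trivial when $\{i,j\}\in\sK$. For $i\in\Theta(J)$ and
$j=\max J$, take $a=h_{k_1}\cdots h_{k_r}$ and expand
$c_{i,\mb h^{-1}}\in S$ by Lemma~\ref{expand}. One factor is the
displayed element or its inverse, and each of the others lies in some
$L_{J\setminus\{k\}}\subset S$. So $X_i=X_j$ in this case too. Hence
all the $X_i$ coincide, and $S_{\mb h}$ is defined whenever
$\supp\mb h\subset J$.

Now let $\supp\mb h\subset J$, $k\in J$ and $s\in G_k$. If $u$ is a
product of all coordinates of $\mb h$ other than the $k$th, then
$S_{\mb h}s=Su(h_ks)=S_{\mb h\pi(s)}$. Starting from $S_1=S$, we
obtain $Sw=S_{\pi(w)}$ for all $w\in\langle G_k\colon k\in J\rangle$.
Therefore $L_J\subset S$.

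\smallskip

(b) Fix $J$ and $i\in\Theta(J)$, and let $j$ and $C$ be as in the
proof of Theorem~\ref{main}\,(b). Let $s\in G_k$ act on the group ring
$\Z[P]$ by
\[
  t\longmapsto\begin{cases}
    s\cdot(t-1)+1&\text{for }k\in C,\\
    s\cdot t&\text{for }k\in J\setminus C,\\
    t&\text{for }k\notin J.
  \end{cases}
\]
For $k\ne l$, the actions of $G_k$ and $G_l$ commute unless one index
is in $C$ and the other is in $J\setminus C$. We therefore obtain an
action of~$\mb G^\sK$ by affine maps. Its linear part factors
through~$\pi$, so $\Ker\pi$ acts by translations, giving a
homomorphism $\phi_{i,J}\colon\Ker\pi\to\Z[P]$. For the same reasons
as in~\eqref{triang}, it vanishes on $c_{p,\mb g}$ if
$\supp\mb g\not\subset J$, and also if $\supp\mb g=J$ and $p\ne i$.

Let $\supp\mb g=J$. Evaluating the action at $t=0$, we find
\[
  \phi_{i,J}\bigl((g_j,g_i)\bigr)=-(1-g_j^{-1})(1-g_i^{-1}),\qquad
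  \phi_{i,J}\bigl((g_k,y)\bigr)=(1-g_k^{-1})\,\phi_{i,J}(y)
\]
for $k\in J$ and $y\in\Ker\pi$. Hence
\begin{equation}\label{value}
  \phi_{i,J}(c_{i,\mb g})=-\prod_{k\in J}(1-g_k^{-1}).
\end{equation}
The only term with support $J$ in the expansion of this product
is~$\pm\mb g^{-1}$. So the elements~\eqref{value}, for the different
$\mb g$ with support~$J$, are linearly independent over~$\Z$.

Suppose that the images of the commutators in the abelianisation
satisfy a nontrivial linear relation. Among the terms with nonzero
coefficient, choose $c_{i,\mb g}$ for which $J=\supp\mb g$ has the
least size. Applying $\phi_{i,J}$ leaves a nontrivial linear relation
between the elements~\eqref{value}, which is impossible. Together
with~(a), this proves~(b).
\end{proof}

\begin{remark}
The action on $\Z[P]$ is a variant of the classical representation of
Magnus~\cite{magn39} by triangular matrices over a group ring. When
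every $G_k$ is~$\Z$, Theorem~\ref{graphpr} gives the minimal
generating set found in~\cite{pa-ve19} for the commutator subgroup of
a right-angled Artin group.
\end{remark}

\end{document}
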